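\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rpos}{\mathbb{R}_{\geq 0}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\abs}{\mathfrak{a}}
\newcommand{\ZG}{\mathit{ZG}}
\newcommand{\Fire}{\mathit{Fire}}
\newcommand{\Post}{\mathit{Post}}
\newcommand{\Approx}{\mathit{Approx}}
\newcommand{\Extra}{\mathit{Extra}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\xra}{\xrightarrow}

\title{Emptiness Check for Timed B\"uchi Automata\\ without Guessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

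\begin{document}
\maketitle

\begin{abstract}
  The B\"uchi non-emptiness problem asks whether a timed automaton has
  a non-Zeno run that visits accepting states infinitely often. For an
  automaton with $n$ clocks and zone graph $\ZG$, the algorithm of
  Herbreteau, Srivathsan and Walukiewicz explores a graph up to $n+1$
  times larger than $\ZG$ and takes time $\Oo(|\ZG|\cdot n^2)$. We
  show that no larger graph is needed. The edges of $\ZG$ can be given
  $2n+1$ priorities so that a path has a non-Zeno instance exactly
  when it satisfies the parity condition, and this number of
  priorities is optimal. The result is an on-the-fly algorithm running
  in time $\Oo(|\ZG|\cdot\log n)$, which also handles assignments of
  constants to clocks. For the coarser $LU$-abstractions with weak
  bounds, non-Zenoness is shown to be a Streett condition on the
  abstract graph itself, and the factor $n^2$ is reduced to $n$.
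\end{abstract}

\section{Introduction}

A timed automaton~\cite{AD} is a finite automaton whose transitions
test and reset real-valued clocks. Checking a liveness property of such
an automaton comes down to looking for a run that passes through
accepting states infinitely often. The run counts only if it is
\emph{non-Zeno}, that is, if its total duration is infinite. Deciding
whether such a run exists is the \emph{B\"uchi non-emptiness problem}.

Verification tools represent the behaviour of an automaton by its zone
graph $\ZG$. Every infinite path of this graph comes from a
run~\cite{Tri}, but it may come from Zeno runs only. The classical
remedy adds a clock that measures the progress of time~\cite{TYB}.
Herbreteau, Srivathsan and Walukiewicz~\cite{HSW} discovered that this
clock can make the zone graph exponentially larger. They proposed
instead the \emph{guessing zone graph}, whose nodes also carry a guess
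of which clocks may be zero. For $n$ clocks it has at most $n+1$ times
as many nodes as $\ZG$, and their algorithm goes over it at most $n+1$
times. The resulting bound $\Oo(|\ZG|\cdot n^2)$ is, to our knowledge,
still the best one in the literature for arbitrary timed automata.

Both constructions supply information that the zone graph appears to
lack. In this paper we show that the information is already there. We
give each edge of the zone graph a priority between $0$ and $2n$, which
depends only on its source zone and its transition. Our main theorem
says that a path has a non-Zeno instance if and only if the largest
priority occurring infinitely often on it is even. The reason is that a
zone records the order in which the clocks were last reset, and also
whether time may have passed between two of these resets. We show that
no labelling with fewer priorities classifies all paths correctly.

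The theorem turns B\"uchi non-emptiness into a search for a cycle in
$\ZG$ that contains an accepting node and has an even maximal priority.
This takes time $\Oo(|\ZG|\cdot\log n)$ and can be done on-the-fly. As
in~\cite{HSW}, an operation on a zone or on a set of clocks is counted
as one step. Our algorithm makes only $\Oo(|\ZG|)$ steps of this kind;
the logarithmic factor comes from a computation on a plain graph.

We then give two extensions. The first is to automata that assign
constants to clocks, a case left for future work in~\cite{HSW}. The
bounds stay the same. The second is to the $LU$-abstractions~\cite{BBLP},
which give smaller graphs but forget much of the order between clocks.
With the weak bounds of~\cite{HS}, we show that non-Zenoness is a
Streett condition with $2n$ pairs on the abstract graph $G$ itself, so
that time $\Oo(|G|\cdot n)$ suffices. Conversely, every Streett
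condition with $n$ pairs arises from an automaton with $n$ clocks.

\subsection{Related work}

Alur and Dill~\cite{AD} characterized the paths of the region graph
that have a non-Zeno instance. Their criterion fails on zone graphs, as
shown in~\cite{HSW}. That paper is the closest to ours, and we take two
ideas from it. One is that time is stopped either by a clock that is
bounded and no longer reset, or by tests for zero; our
Lemma~\ref{lem:free} restates their characterization without the
guessing zone graph. The other is that reachable zones order the
clocks, which serves there to count the guesses.

Herbreteau and Srivathsan~\cite{HS} proved that finding a non-Zeno run
is NP-complete when the input is an automaton together with its
$LU$-extrapolated zone graph. They also showed that after a slight
weakening of the bounds, a reduced guessing zone graph is only $\Oo(n)$
times larger than the abstract graph. With the algorithm of~\cite{HSW}
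this again gives a factor $n^2$. Wang et al.~\cite{Wang} detect
non-Zeno runs on the plain zone graph for a subclass of automata, in
which the upper bounds on a clock do not decrease until it is reset.
Other automata must first be transformed, which changes the zone graph.
The use of subsumption to prune the search~\cite{HSTW} is a separate
question that we do not address.

Obtaining a parity condition from the order of last occurrences is the
idea behind latest appearance records~\cite{GH}, and a similar idea
appears in determinization~\cite{Pit}. In those constructions the order
is added to the states, whereas here it is read from the zones. Our
lower bound uses the standard argument for the strictness of the parity
hierarchy~\cite{Wag}. The graph algorithm is that of King, Kupferman
and Vardi~\cite{KKV}, based on Tarjan's hierarchical
clustering~\cite{Tar}, with a small change for accepting nodes.

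\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the definitions. The parity
characterization and its optimality are proved in
Section~\ref{sec:parity}, and the algorithm is given in
Section~\ref{sec:algo}. Section~\ref{sec:ext} treats assignments and
$LU$-abstractions.

\section{The B\"uchi Non-emptiness Problem}
\label{sec:prelim}

\subsection{Timed B\"uchi automata}

Fix a set $X$ of $n$ clocks; in complexity bounds we assume $n\geq 2$.
A \emph{valuation} is a map $v:X\to\Rpos$, and $\zero$ is the valuation
that is zero everywhere. The valuation $v+\delta$ adds $\delta$ to all
clocks, and $[R]v$ sets the clocks of $R\subseteq X$ to zero. A
\emph{guard} is a conjunction of \emph{upper constraints} $x<c$,
$x\leq c$ and \emph{lower constraints} $x>c$, $x\geq c$, with
$c\in\Nat$. We read $x=c$ as $x\leq c\wedge x\geq c$.

A \emph{timed B\"uchi automaton} (TBA) $\Aa$ has a finite set of
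states, an initial state $q_0$, a set of accepting states, and a finite
set of transitions $t=(q,g,R,q')$, where $g$ is a guard and
$R\subseteq X$. We say that $t$ \emph{resets} the clocks of $R$, that
it \emph{bounds} $x$ if $g$ contains an upper constraint on $x$, and
that it \emph{zero-checks} $x$ if $g$ contains $x\leq 0$.

Let $\tau=t_0t_1\cdots$ be a finite or infinite sequence of
transitions, with guards $g_i$ and reset sets $R_i$. An
\emph{execution} of $\tau$ from a valuation $v_0$ is a sequence of
delays $\delta_i\in\Rpos$ such that, for all $i$,
\[
  w_i\models g_i,\qquad\text{where } w_i=v_i+\delta_i
  \text{ and } v_{i+1}=[R_i]w_i .
\]
We keep the notation $R_i,\delta_i,v_i,w_i$ throughout. An infinite
execution is \emph{Zeno} if $\sum_i\delta_i<\infty$. A \emph{run} of
$\Aa$ is an infinite sequence of consecutive transitions starting in
$q_0$, together with an execution of it from $\zero$. It is
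\emph{accepting} if it visits accepting states infinitely often.

\begin{definition}
  The \emph{B\"uchi non-emptiness problem} asks whether a given TBA has
  an accepting non-Zeno run.
\end{definition}

Let $M\in\Nat$ be at least as large as every constant in $\Aa$. We need
only two facts about \emph{region equivalence} with respect to
$M$~\cite{AD}. It has finitely many classes. And if $v$ and $v'$ are
equivalent and some delay followed by $t$ leads from $v$ to $u$, then
some delay followed by $t$ leads from $v'$ to a valuation equivalent
to $u$. The following consequence is standard (cf.~\cite{Tri,Li}).

\begin{lemma}\label{lem:koenig}
  If all finite prefixes of $\tau$ have an execution from $\zero$, then
  so does $\tau$.
\end{lemma}

\begin{proof}
  The sequences of regions visited by these finite executions form an
  infinite, finitely branching tree. It has an infinite branch, which
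  can be followed from $\zero$ step by step by the second fact above.
\end{proof}

\subsection{Zones and zone graphs}
\label{sec:zones}

A \emph{zone} is a set of valuations defined by a conjunction of
\emph{difference constraints} $x-y<c$ or $x-y\leq c$, with
$x,y\in X\cup\{0\}$ and $c\in\mathbb{Z}$. We write $Z\models\varphi$
if all valuations of $Z$ satisfy $\varphi$. Thus $Z\not\models x\leq y$
means that $v(y)<v(x)$ for some $v\in Z$. For $t=(q,g,R,q')$ put
\begin{align*}
  \Fire(Z,t)&=\{v+\delta \mid v\in Z,\ \delta\in\Rpos,\
              v+\delta\models g\},\\
  \Post(Z,t)&=\{[R]w\mid w\in\Fire(Z,t)\}.
\end{align*}
Both sets are zones. Zones are stored as canonical difference bound
matrices (DBMs)~\cite{Dill}, where one entry tells whether a given
difference constraint holds throughout the zone.

An \emph{abstraction} is a map $\abs$ from zones to zones, with finite
range, such that $Z\subseteq\abs(Z)$. The \emph{zone graph}
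$\ZG^\abs(\Aa)$ has the initial node $(q_0,\{\zero\})$ and an edge
\[
  (q,Z)\xra{t}(q',\abs(\Post(Z,t)))
\]
for each $t=(q,g,R,q')$ with $\Post(Z,t)\neq\emptyset$. Only reachable
nodes are kept, and a node is accepting if its state is. The size $|G|$
of a graph $G$ is its number of nodes and edges. A \emph{path} is
always infinite and starts in the initial node. An \emph{instance} of a
path is a run with the same sequence of transitions. Since
$Z\subseteq\abs(Z)$, every run is an instance of a path.

\begin{definition}
  An abstraction $\abs$ is \emph{sound} for $\Aa$ if every path of
  $\ZG^\abs(\Aa)$ has an instance. It is \emph{order-preserving} if
  $Z\models x\leq y$ implies $\abs(Z)\models x\leq y$, for all zones
  $Z$ and all $x,y\in X$.
\end{definition}

The classical abstraction, and the one studied in~\cite{HSW}, is
$\Approx_M$. The zone $\Approx_M(Z)$ is defined by all the difference
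constraints with $|c|\leq M$ that hold in $Z$, so $\Approx_M$ is
order-preserving. Bouyer~\cite{Bou} proved that each valuation of
$\Approx_M(Z)$ is region equivalent to a valuation of $Z$. By
induction, each valuation in the $i$-th zone of a path is then
equivalent to one reached from $\zero$ by executing
$t_0\cdots t_{i-1}$. Lemma~\ref{lem:koenig} now gives the result
of~\cite{Tri} that $\Approx_M$ is sound.

\section{Recognizing non-Zeno paths}
\label{sec:parity}

We first recall what can prevent time from diverging. We then show how
to see this on the edges of the zone graph.

\subsection{Two obstacles to the progress of time}

Fix an infinite sequence $\tau=t_0t_1\cdots$, and let $X^r$ be the set
of clocks that it resets infinitely often.

\begin{definition}
  The sequence $\tau$ is \emph{unblocked} if every clock that it bounds
  infinitely often is in $X^r$. A position $h$ is \emph{frozen by} a
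  position $j\geq h$ if $t_j$ zero-checks a clock that none of
  $t_h,\dots,t_{j-1}$ resets. A position is \emph{free} if no position
  freezes it.
\end{definition}

If $h$ is frozen by $j$, then $\delta_h=0$ in every execution of
$t_0\cdots t_j$. Free positions play the role of the clear nodes
of~\cite{HSW}. The next lemma, including the idea of inserting half a
time unit, is essentially from there.

\begin{lemma}\label{lem:free}
  Suppose that $\tau$ has an execution from $v$. It has a non-Zeno
  execution from $v$ iff it is unblocked and has infinitely many free
  positions.
\end{lemma}

\begin{proof}
  In a non-Zeno execution, the clocks outside $X^r$ tend to infinity,
  so they are bounded only finitely often. Infinitely many delays are
  positive, and their positions are free.

  For the converse, take an execution from $v$ and assume that it is
  Zeno. Choose $m$ such that $\sum_{i\geq m}\delta_i<1/2$ and no $t_i$
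  with $i\geq m$ bounds a clock outside $X^r$. Put $h_0=m$, and choose
  free positions $h_1<h_2<\cdots$ after $m$ such that, for each
  $k\geq0$, all clocks of $X^r$ are reset at positions in
  $[h_k,h_{k+1})$. Add $1/2$ to $\delta_{h_k}$ for every $k\geq1$. The
  new delays have an infinite sum. We check that they satisfy the
  guards.

  No clock value has decreased, so lower constraints still hold.
  Nothing has changed before position $h_1$. Consider an upper
  constraint on $x$ in $t_j$, where $j\geq h_1$. Then $x\in X^r$, and
  its last reset before $j$ is at a position $s\geq m$. The value
  tested is the sum of the delays at the positions in $(s,j]$, and this
  interval contains at most one $h_k$. If it contains none, the value
  is unchanged. If it contains one, the new value is less than $1$. The
  constraint is not $x\leq0$, because $h_k$ is free, and it is not
  $x<0$, because it was satisfied before. Its constant is therefore at
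  least $1$, and it still holds.
\end{proof}

\subsection{A parity condition on the zone graph}

Whether a position is free depends on the future, which is why it is
guessed in~\cite{HSW}. We look at the past instead. A guard that bounds
$x$ also bounds all the clocks known to be at most $x$. When a positive
clock $x$ is reset, the clocks that may be strictly smaller than $x$
have all been reset since some moment at which time could pass. We
compare the sizes of these two kinds of sets.

\begin{definition}\label{def:priority}
  Let $t$ be a transition with reset set $R$, and let $Z$ be a zone
  such that $W=\Fire(Z,t)$ is not empty. For a clock $x$ put
  \[
    B(x)=\{y\in X\mid W\models y\leq x\},\qquad
    P(x)=R\cup\{y\in X\mid W\not\models x\leq y\}.
  \]
  The \emph{priority} $\Omega(Z,t)$ is the largest of the following
  numbers, and is $0$ if there are none:
  \begin{itemize}
  \item $2|B(x)|-1$, for each clock $x$ bounded by $t$;
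  \item $2|P(x)|$, for each clock $x\in R$ such that
    $W\not\models x=0$.
  \end{itemize}
  An edge $(q,Z)\xra{t}(q',Z')$ has priority
  $\Omega(Z,t)\in\{0,\dots,2n\}$. A path \emph{satisfies the parity
  condition} if the largest priority occurring infinitely often on it
  is even.
\end{definition}

\begin{theorem}\label{thm:parity}
  Let $\abs$ be an order-preserving abstraction that is sound for
  $\Aa$, for instance $\Approx_M$. A path of $\ZG^\abs(\Aa)$ has a
  non-Zeno instance iff it satisfies the parity condition.
\end{theorem}

The two directions are Lemmas~\ref{lem:to-parity}
and~\ref{lem:from-parity}. We prove them in a slightly more general
setting, which will be needed in Section~\ref{sec:ext}. A \emph{trace}
is a sequence $(Z_i,t_i)_{i\geq0}$ of zones and transitions such that
$\Post(Z_i,t_i)$ is a non-empty subset of $Z_{i+1}$, and every
constraint $x\leq y$ between clocks that holds in $\Post(Z_i,t_i)$
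holds in $Z_{i+1}$. The paths in the theorem are traces, and by
soundness they have an execution from $\zero\in Z_0$.

For a trace, we write $W_i=\Fire(Z_i,t_i)$ and
$\Omega_i=\Omega(Z_i,t_i)$, and we let $B_i(x)$, $P_i(x)$ be the sets
of Definition~\ref{def:priority} at position $i$. An execution from a
valuation of $Z_0$ has $w_i\in W_i$ for all $i$. Preservation of order
is used only through the following observation.

\begin{lemma}\label{lem:order}
  In a trace, suppose that $\Post(Z_{h-1},t_{h-1})\models x=0$, as
  happens when $t_{h-1}$ resets $x$. If $j\geq h$ and none of
  $t_h,\dots,t_{j-1}$ resets $y$, then $W_j\models x\leq y$.
\end{lemma}

\begin{proof}
  The constraint $x\leq y$ holds in $\Post(Z_{h-1},t_{h-1})$. It is
  preserved by passing from $\Post(Z_i,t_i)$ to $Z_{i+1}$, by delays,
  by intersection with a guard, and by resetting clocks other than $y$.
\end{proof}

\begin{lemma}\label{lem:to-parity}
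  If the transitions of a trace have a non-Zeno execution from some
  $v\in Z_0$, then $\limsup_i\Omega_i$ is even.
\end{lemma}

\begin{proof}
  Fix such an execution and let $r=|X^r|$. By Lemma~\ref{lem:free}, for
  large $i$ the transition $t_i$ bounds and resets only clocks of
  $X^r$. If $r=0$, this gives $\Omega_i=0$ for large $i$. Assume $r>0$.

  Some positive delay occurs after all resets of clocks outside $X^r$,
  and every clock of $X^r$ is reset after this delay. So for large $i$
  we have $w_i(x)<w_i(y)$ whenever $x\in X^r$ and $y\notin X^r$. Since
  $w_i\in W_i$, we get $B_i(x)\subseteq X^r$ for every clock $x$
  bounded by $t_i$. Hence, from some point on, all odd priorities are
  at most $2r-1$.

  It remains to see that $\Omega_i\geq 2r$ infinitely often. Take any
  of the infinitely many $h$ with $\delta_h>0$. Let $i\geq h$ be least
  such that $X^r\subseteq R_h\cup\dots\cup R_i$. Some $x\in R_i$ is
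  reset by none of $t_h,\dots,t_{i-1}$, so
  $w_i(x)\geq\delta_h+\dots+\delta_i>0$. Each $y\in X^r\setminus R_i$
  is reset by one of $t_h,\dots,t_{i-1}$, so
  \[
    w_i(y)\leq\delta_{h+1}+\dots+\delta_i<w_i(x).
  \]
  Thus $W_i\not\models x=0$ and $X^r\subseteq P_i(x)$, which gives
  $\Omega_i\geq2r$.
\end{proof}

\begin{lemma}\label{lem:from-parity}
  Suppose that the transitions of a trace have an execution from
  $v\in Z_0$, and that $\limsup_i\Omega_i$ is even. Then they have a
  non-Zeno execution from $v$.
\end{lemma}

\begin{proof}
  Let $\limsup_i\Omega_i=2k$ and $r=|X^r|$. Take any $N$ such that
  $\Omega_i\leq2k$ and $R_i\subseteq X^r$ for all $i\geq N$. Take
  $N'>N$ such that every clock of $X^r$ is reset at a position in
  $[N,N')$. We show that the sequence is unblocked and has a free
  position after $N$. As $N$ can be arbitrarily large,
  Lemma~\ref{lem:free} then applies.

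  \emph{The sequence is unblocked.} Let $i\geq N'$. By
  Lemma~\ref{lem:order}, $W_i\models x\leq y$ for all $x\in X^r$ and
  $y\notin X^r$. So $P_i(x)\subseteq X^r$ for all $x\in R_i$. Since the
  priority $2k$ occurs after $N'$, we obtain $k\leq r$. If $t_i$
  bounded a clock $y\notin X^r$, we would have
  $B_i(y)\supseteq X^r\cup\{y\}$ and $\Omega_i\geq2r+1>2k$, which is
  excluded.

  \emph{There is a free position after $N$.} If $k=0$, then no $t_i$
  with $i\geq N$ bounds a clock, and all positions after $N$ are free.
  Let $k>0$. Choose $i\geq N'$ with $\Omega_i=2k$, and choose
  $x\in R_i$ with $W_i\not\models x=0$ and $|P_i(x)|=k$. Let $h\leq i$
  be greatest such that $\Post(Z_{h-1},t_{h-1})\models x=0$. Since $x$
  is reset in $[N,N')$, such an $h$ exists and $h>N$. We have
  \begin{equation}\label{eq:positive}
    W_j\not\models x=0\qquad\text{for } h\leq j\leq i.
  \end{equation}
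  For $j=i$ this is the choice of $x$. For $j<i$ it follows from the
  maximality of $h$, because $W_j\models x=0$ implies
  $\Post(Z_j,t_j)\models x=0$. We also have
  \begin{equation}\label{eq:recent}
    P_i(x)\subseteq R_h\cup\dots\cup R_i .
  \end{equation}
  Indeed, a clock $z$ outside the right-hand side is not in $R_i$, and
  $W_i\models x\leq z$ by Lemma~\ref{lem:order}.

  Suppose that $h$ is frozen by $j$, so $t_j$ zero-checks a clock $y$
  that none of $t_h,\dots,t_{j-1}$ resets. Lemma~\ref{lem:order} gives
  $W_j\models x\leq y$, hence $W_j\models x=0$, and $j>i$
  by~\eqref{eq:positive}. It now follows from~\eqref{eq:recent} that
  $y\notin P_i(x)$. It also follows from~\eqref{eq:recent}, with
  Lemma~\ref{lem:order}, that $W_j\models z\leq y$ for every
  $z\in P_i(x)$. Therefore $B_j(y)$ contains the $k+1$ clocks of
  $P_i(x)\cup\{y\}$. As $t_j$ bounds $y$, we get $\Omega_j\geq2k+1$,
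  contrary to the choice of $N$. So $h$ is free.
\end{proof}

\subsection{Examples and a lower bound}

\begin{example}
  The automaton $\Aa_2$ of~\cite{HSW} is used there to show that the
  criterion of Alur and Dill fails on zones. It has the transitions
  $0\xra{\{x\}}1\xra{y=0}0$ and $0\xra{\{y\}}2\xra{x=0}0$. Writing
  priorities under the arrows, its zone graph consists of the cycle
  \[
    (0,\,x=y=0)\xra[2]{\{x\}}(1,\,0=x\leq y)\xra[3]{y=0}(0,\,x=y=0)
  \]
  and a symmetric cycle through state $2$. On the first edge $x$ may be
  positive, but it equals $y$, so $P(x)=\{x\}$. The largest priority on
  every path is $3$, and all runs are Zeno.

  The automaton $\Aa_3$ of~\cite{HSW} replaces the second loop by
  $0\xra{x=0}2\xra{\{y\}}0$. Its zone graph contains the cycle
  \begin{multline*}
    (0,\,x=y=0)\xra[3]{x=0}(2,\,x=y=0)\xra[2]{\{y\}}(0,\,0=y\leq x)\\
    \xra[4]{\{x\}}(1,\,0=x\leq y)\xra[3]{y=0}(0,\,x=y=0).
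  \end{multline*}
  Here $y<x$ is possible when $x$ is reset, which gives priority $4$.
  The cycle has a non-Zeno instance, in which time passes in state $2$.
\end{example}

The number of priorities cannot be reduced, whichever abstraction is
used.

\begin{proposition}\label{prop:lower}
  For every $n$ there is a TBA $\Aa$ with $n$ clocks such that the
  following holds for every abstraction $\abs$. If the edges of
  $\ZG^\abs(\Aa)$ are labelled with integers so that the parity
  condition holds exactly on the paths with a non-Zeno instance, then
  at least $2n+1$ different integers are used.
\end{proposition}

\begin{proof}
  The automaton has clocks $x_1,\dots,x_n$, one state, and transitions
  $a_0,\dots,a_{2n}$. The transition $a_{2k}$ has no guard and resets
  $x_1,\dots,x_k$. The transition $a_{2k-1}$ has the guard $x_k\leq1$
  and resets nothing. Every sequence can be executed with zero delays,
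  so each node of the zone graph has an outgoing edge for each
  transition. There are no zero-checks. By Lemma~\ref{lem:free}, a path
  has a non-Zeno instance iff it is unblocked, that is, iff the largest
  $k$ such that $a_k$ occurs infinitely often is even.

  Let $G_k$ be the zone graph restricted to the edges labelled
  $a_0,\dots,a_k$. Let $\Gamma_{2n}$ be a strongly connected component
  (SCC) of $G_{2n}$ that no edge leaves. Given $\Gamma_k$, choose inside
  it an SCC $\Gamma_{k-1}$ of $G_{k-1}$ that no edge of $G_{k-1}$
  leaves. Each $\Gamma_k$, seen as a subgraph of $G_k$, contains an
  edge labelled $a_k$. Let $p_k$ be the largest integer on its edges.
  Some path takes exactly the edges of $\Gamma_k$ infinitely often, so
  $p_k\equiv k\pmod 2$. Since $p_0\leq p_1\leq\dots\leq p_{2n}$, these
  integers are all different.
\end{proof}

\section{Algorithm}
\label{sec:algo}

Consider a finite directed graph, possibly with loops and parallel
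edges, that has priorities on its edges and some accepting nodes. A
\emph{witness} is a non-empty closed walk that visits an accepting node
and whose largest priority is even.

By Theorem~\ref{thm:parity}, $\Aa$ has an accepting non-Zeno run iff
$\ZG^\abs(\Aa)$ has a witness. In one direction, take a closed walk
through the edges that the path of the run uses infinitely often. In
the other, go from the initial node to the witness and repeat it
forever.

\subsection{Searching for a witness}

We use the divide-and-conquer method of~\cite{Tar,KKV}, and include the
proof to account for accepting nodes.

\begin{lemma}\label{lem:witness}
  For a graph $H$ with priorities in an interval of $d\geq2$ integers,
  the existence of a witness can be decided in time
  $\Oo(|H|\cdot\log d)$.
\end{lemma}

\begin{proof}
  Let $[a,b]$ be the interval. Delete isolated nodes, and answer no if
  nothing is left. If $a=b$, there is a witness iff $a$ is even and
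  some SCC contains both an edge and an accepting node.

  Otherwise let $c=\lfloor(a+b)/2\rfloor$. Call \emph{blocks} the SCCs
  of the graph that has all the nodes of $H$ and only the edges of
  priority at most $c$. Let $H_1$ consist of the edges of priority at
  most $c$ with both ends in the same block. Let $H_2$ consist of all
  the other edges, with each block contracted to one node, which is
  accepting if the block contains an accepting node. In $H_2$,
  priorities smaller than $c+1$ are raised to $c+1$. The raised edges
  form an acyclic graph on the blocks, so raising them does not change
  the largest priority of any closed walk of $H_2$.

  A witness of $H$ with largest priority at most $c$ lies in $H_1$. One
  with a larger priority projects to a witness of $H_2$. Conversely, a
  witness of $H_1$ is a witness of $H$. A witness of $H_2$ becomes a
  witness of $H$ when consecutive edges are joined by walks inside the
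  blocks. These walks use priorities at most $c$, and one of them can
  be chosen to visit an accepting node.

  It is thus enough to call the procedure on $H_1$ with $[a,c]$ and on
  $H_2$ with $[c+1,b]$. Both graphs are built in linear time, and every
  edge goes to exactly one of them. Each of the $\Oo(\log d)$ levels of
  the recursion therefore costs $\Oo(|H|)$.
\end{proof}

\subsection{Emptiness check on the zone graph}

The algorithm generates the zone graph, records the priority of each
edge, and applies Lemma~\ref{lem:witness}.

The zone $W=\Fire(Z,t)$ is computed anyway when an edge is generated,
and $\Omega(Z,t)$ takes only $\Oo(n)$ further lookups in its DBM. To
see this, note that for all clocks $x,y$ we have $W\models x\leq y$ or
$W\models y\leq x$. This holds in $\{\zero\}$ and is preserved by
delays, guards, resets and $\abs$. The sets $B(x)$ and $P(x)$ grow with
$x$ in this order. So it suffices to find a largest bounded clock and a
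largest reset clock, and to count one set for each.

\begin{theorem}\label{thm:algo}
  Let $\abs$ be an order-preserving abstraction that is sound for
  $\Aa$. The B\"uchi non-emptiness problem for $\Aa$ can be decided in
  time $\Oo(|\ZG^\abs(\Aa)|\cdot\log n)$, using
  $\Oo(|\ZG^\abs(\Aa)|)$ operations on zones.
\end{theorem}

For an on-the-fly version, explore the zone graph in any order. Apply
Lemma~\ref{lem:witness} to the explored part whenever its number of
edges reaches a power of two, and once more at the end. If the first
$m$ edges contain a witness, the algorithm stops before it has
generated $2m$ edges. The costs of the successive tests add up to
$\Oo(m\log n)$.

\section{Extensions}
\label{sec:ext}

\subsection{Assigning constants to clocks}

In this subsection only, a transition assigns to each $x\in R$ a
constant $c_x\in\Nat$, which may depend on the transition. Executions
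and $\Post$ are modified accordingly, and $M$ bounds these constants
too. The two facts about regions remain true, since giving a clock the
same integer value in two equivalent valuations leaves them equivalent.
So $\Approx_M$ is still sound, by the argument of
Section~\ref{sec:zones}.

There are two new difficulties. The guard $x\leq 3$ acts as a
zero-check after $x:=3$ but not after $x:=2$, and a node does not
record which assignment came last. Moreover, the order of the values is
no longer the order of the assignments. We deal with both by measuring
each clock from its lower bound in the zone. For a non-empty zone $Z$
let
\[
  \ell_Z(x)=\min\bigl(M,\ \inf\{v(x)\mid v\in Z\}\bigr)
  \in\{0,\dots,M\}.
\]

\begin{definition}\label{def:assign}
  Consider an edge $(q,Z)\xra{t}(q',Z')$, and let $W=\Fire(Z,t)$. The
  edge \emph{raises} $x$ if $\ell_W(x)>\ell_Z(x)$. If it raises some
  clock, its priority is $2n$. Otherwise its priority is
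  $\Omega(Z-\ell_Z,\tilde t\,)$, where
  $Z-\ell_Z=\{v-\ell_Z\mid v\in Z\}$ and $\tilde t$ is obtained from
  $t$ as follows. Every constant compared with a clock $x$ is decreased
  by $\ell_Z(x)$, lower constraints with a negative constant are
  dropped, and the assigned clocks are reset to zero.
\end{definition}

Since $W$ is not empty, no upper constraint of $\tilde t$ has a
negative constant. So $\tilde t$ is an ordinary transition.

\begin{theorem}\label{thm:assign}
  With these priorities, Theorems~\ref{thm:parity} and~\ref{thm:algo}
  hold for $\Approx_M$ and automata that assign constants to clocks.
\end{theorem}

\begin{proof}
  Take a path with zones $Z_i$ and transitions $t_i$. Let
  $W_i=\Fire(Z_i,t_i)$ and $\ell_i=\ell_{Z_i}$. The zone
  $\Approx_M(Z)$ contains $Z$ and satisfies $x\geq\ell_Z(x)$, so the
  abstraction does not change $\ell$. Hence $\ell_{i+1}(x)=c$ if $t_i$
  performs $x:=c$, and $\ell_{i+1}(x)=\ell_{W_i}(x)\geq\ell_i(x)$ if
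  $t_i$ does not assign $x$.

  Suppose first that some clock $x$ is raised infinitely often. Then
  the parity condition holds, and we show that every instance is
  non-Zeno. As $\ell_i(x)\leq M$, the clock $x$ is assigned infinitely
  often. Let it be raised at position $i$, and let $x:=c$ at position
  $s<i$ be its last assignment before $i$. In every instance,
  \[
    c+\delta_{s+1}+\dots+\delta_i=w_i(x)\geq\ell_i(x)+1\geq c+1 .
  \]
  There are such pairs $(s,i)$ with $s$ arbitrarily large, so time
  diverges.

  Suppose now that no clock is raised from position $N$ on. For
  $i\geq N$, the vector $\ell_{i+1}$ is then obtained from $\ell_i$ by
  performing the assignments of $t_i$. So for $v\in Z_i$, a delay
  $\delta$ followed by $t_i$ leads from $v$ to $u$ iff the same delay
  followed by $\tilde t_i$ leads from $v-\ell_i$ to $u-\ell_{i+1}$. In
  particular,
  \[
    \Post(Z_i-\ell_i,\tilde t_i)=\Post(Z_i,t_i)-\ell_{i+1}
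    \subseteq Z_{i+1}-\ell_{i+1}.
  \]
  If $x\leq y$ holds on the left, then
  $x-y\leq\ell_{i+1}(x)-\ell_{i+1}(y)$ holds in $\Post(Z_i,t_i)$. The
  constant is in $[-M,M]$, so this constraint holds in $Z_{i+1}$, and
  $x\leq y$ holds on the right. Thus $(Z_i-\ell_i,\tilde t_i)_{i\geq N}$
  is a trace. Its priorities are those of the path from position $N$
  on. For $v\in Z_N$, its executions from $v-\ell_N$ are exactly the
  executions of $t_Nt_{N+1}\cdots$ from $v$.

  If the path has a non-Zeno instance, Lemma~\ref{lem:to-parity}
  applied to this trace gives the parity condition. Conversely, assume
  the parity condition and take any instance. By
  Lemma~\ref{lem:from-parity}, its part from $v_N$ on can be replaced
  by a non-Zeno execution. The algorithm is unchanged.
\end{proof}

\subsection{Coarser abstractions}

We return to ordinary resets. \emph{$LU$-bounds}~\cite{BBFL,BBLP} are
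maps $L_q,U_q:X\to\Nat\cup\{-\infty\}$, one pair for each state $q$,
such that for every transition $(q,g,R,q')$:
\begin{itemize}
\item $L_q(x)\geq c$ for each lower constraint on $x$ with constant $c$
  in $g$, and likewise $U_q(x)\geq c$ for each upper constraint;
\item $L_q(x)\geq L_{q'}(x)$ and $U_q(x)\geq U_{q'}(x)$ for each
  $x\notin R$.
\end{itemize}
We call the bounds \emph{weak} if, in addition, $L_q(x)\geq0$ whenever
a transition from $q$ zero-checks $x$. This is the weakening
of~\cite{HS}, here with bounds that may depend on the state. It holds
automatically if $L=U$, or if all zero-checks are written $x=0$.
Without it, finding a non-Zeno run is NP-hard even when the abstract
graph is given~\cite{HS}. We fix weak bounds for the rest of this
section.

Write $v\preceq_q v'$ if, for every clock $x$,
\[
  v'(x)<v(x)\ \Rightarrow\ L_q(x)<v'(x),
  \qquad
  v(x)<v'(x)\ \Rightarrow\ U_q(x)<v(x).
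\]
This preorder is a simulation~\cite{BBLP}: if $v\preceq_q v'$, and
$(q,g,R,q')$ is a transition with $v+\delta\models g$, then
$v'+\delta\models g$, $v+\delta\preceq_q v'+\delta$ and
$[R](v+\delta)\preceq_{q'}[R](v'+\delta)$. Write $Z\equiv_q Z'$ if each
valuation of either zone is $\preceq_q$-below a valuation of the other.
Then $Z\equiv_q Z'$ implies $\Fire(Z,t)\equiv_q\Fire(Z',t)$ and
$\Post(Z,t)\equiv_{q'}\Post(Z',t)$, for every $t$ from $q$ to $q'$.

\begin{definition}
  An \emph{$LU$-graph} of $\Aa$ is a finite graph with nodes $(q,Z)$,
  where $Z$ is a zone, all reachable from an initial node $(q_0,Z_0)$
  with $Z_0\equiv_{q_0}\{\zero\}$. A node $(q,Z)$ has one outgoing edge
  for each $t=(q,g,R,q')$ with $\Post(Z,t)\neq\emptyset$, and no
  others. This edge leads to a node $(q',Z')$ with
  $Z'\equiv_{q'}\Post(Z,t)$.
\end{definition}

The extrapolations $\Extra_{LU}$ and $\Extra^+_{LU}$ map each zone to
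an equivalent one~\cite{BBLP}. So they produce $LU$-graphs, and so do
$\Extra_M$ and $\Extra^+_M$, which are the case $L=U$. Keeping a single
node for each class of $\equiv_q$ also gives an $LU$-graph.

Along a path of an $LU$-graph, define the \emph{exact zones} by
$E_0=\{\zero\}$ and $E_{i+1}=\Post(E_i,t_i)$. By induction,
$Z_i\equiv_{q_i}E_i$. So no $E_i$ is empty, and the path has an
instance by Lemma~\ref{lem:koenig}. The same induction shows that every
run is an instance of a path.

The zones of an $LU$-graph need not order the clocks, but they still
tell which of the relevant clocks can be zero together. Put
\[
  C_q=\{x\mid L_q(x)\geq0\text{ and }U_q(x)\geq0\},\qquad
  \supp_q(v)=\{x\in C_q\mid v(x)>0\}.
\]
If $v\preceq_q v'$, then $\supp_q(v)=\supp_q(v')$, directly from the
definition of $\preceq_q$. Hence equivalent zones have the same set of
supports. As the bounds are weak, $C_q$ contains every clock that is
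zero-checked by a transition from $q$.

\begin{definition}\label{def:rank}
  Consider an edge $(q,Z)\xra{t}(q',Z')$ with reset set $R$. Let
  $W=\Fire(Z,t)$ and $K=C_{q'}\setminus R$; note that $K\subseteq C_q$.
  The edge \emph{forces} a clock $x\in C_q$ if $Z\not\models x>0$ and
  $W\models x>0$. If it forces some clock, its \emph{rank} is $0$.
  Otherwise its rank is the least of the following numbers:
  \begin{enumerate}
  \item[(a)] $2\,|\supp_q(w)\cap K|$, for each $w\in W$ with
    $\supp_q(w)\not\subseteq K$;
  \item[(b)] $2\,|K|$, if $t$ has no zero-check;
  \item[(c)] $2\,|\{x\in C_q\mid W\not\models x=0\}|+1$, if $t$ has a
    zero-check.
  \end{enumerate}
\end{definition}

Ranks lie in $\{0,\dots,2n\}$. They count the oldest clocks rather than
the youngest ones, so now it is the least value that matters.

\begin{theorem}\label{thm:lu}
  A path of an $LU$-graph for weak bounds has a non-Zeno instance iff
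  it is unblocked and the least rank occurring infinitely often on it
  is even.
\end{theorem}

The theorem follows from Lemma~\ref{lem:free} and
Lemmas~\ref{lem:lu-even} and~\ref{lem:lu-odd} below. We start with a
property of zones.

\begin{lemma}\label{lem:zone}
  Let $W$ be a zone with $W\not\models x=0$, and let
  \[
    Y=\{y\in X\mid W\not\models y>0\text{ and }W\not\models x\leq y\}.
  \]
  There is $w\in W$ with $w(x)>0$ and $w(y)=0$ for all $y\in Y$.
\end{lemma}

\begin{proof}
  View valuations as real vectors indexed by $X\cup\{0\}$, with entry
  $0$ at index $0$. The real solutions of a system of difference
  constraints are closed under pointwise minimum, pointwise maximum,
  and subtraction of a constant from all entries. So if $u,u'\in W$ and
  $d\geq0$, then $\min(u,u')$ and $\max(u,u'-d)$ are in $W$: both are
  solutions with entry $0$ at index $0$.

  For $y\in Y$ choose $u,u'\in W$ with $u(y)=0$ and $u'(y)<u'(x)$. The
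  valuation $\max(u,u'-u'(y))$ is in $W$, is zero on $y$, and is
  positive on $x$. Let $w$ be the minimum of these valuations, over all
  $y\in Y$, and of one valuation of $W$ that is positive on $x$.
\end{proof}

Fix a path. The rank of an edge depends only on its transition and on
the sets of supports of $Z$ and $W$. Replacing each $Z_i$ by the exact
zone $E_i$ therefore changes no rank, and we assume that $Z_i=E_i$.
Then $(Z_i,t_i)_{i\geq0}$ is a trace, and $W_i$ is exactly the set of
valuations $w_i$ in the executions of $t_0\cdots t_i$ from $\zero$.

Write $C_i$, $K_i$, $\supp_i$ and $\rho_i$ for the sets, the support
and the rank at position $i$. Since
$K_i=C_{i+1}\setminus R_i\subseteq C_i$, backward induction gives, for
$h<j$,
\begin{equation}\label{eq:kept}
  C_j\setminus(R_h\cup\dots\cup R_{j-1})=K_h\cap\dots\cap K_{j-1}.
\end{equation}
Let $F$ be the set of clocks that belong to $K_i$ for all large $i$.

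\begin{lemma}\label{lem:lu-even}
  If the path has a non-Zeno instance, then $\liminf_i\rho_i$ is even.
\end{lemma}

\begin{proof}
  This is clear if infinitely many edges force a clock, so assume
  otherwise. Fix a non-Zeno instance. The clocks of $F$ are reset
  finitely often, so there is $N$ such that, for $i\geq N$, the $i$-th
  edge forces no clock, $F\subseteq K_i$, and
  $F\subseteq\supp_i(w_i)$. All odd ranks from position $N$ on are then
  at least $2|F|+1$. We show that $\rho_i\leq2|F|$ infinitely often.

  Take any $h\geq N$ with $\delta_h>0$, and let $i\geq h$ be least such
  that $K_h\cap\dots\cap K_i=F$. If $i=h$, then $t_i$ has no zero-check
  because $\delta_i>0$, and (b) gives $\rho_i\leq2|F|$. Otherwise
  choose $x\in K_h\cap\dots\cap K_{i-1}$ with $x\notin K_i$.
  By~\eqref{eq:kept}, $x\in C_i$ and
  $w_i(x)\geq\delta_h+\dots+\delta_i>0$.

  Let $y\in K_i\setminus F$. It is in $C_i$ and not in
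  $K_h\cap\dots\cap K_{i-1}$. By~\eqref{eq:kept}, its last reset before
  $i$ is at a position $s\geq h$. Hence $w_i(y)<w_i(x)$, and
  $W_i\not\models x\leq y$. Again by~\eqref{eq:kept}, $y\in C_j$ for
  $s<j\leq i$. The clock $y$ is zero in $Z_{s+1}$ and is not forced
  afterwards, so by induction each of $W_{s+1},\dots,W_i$ contains a
  valuation in which $y$ is zero.

  Lemma~\ref{lem:zone} now gives $w\in W_i$ that is positive on $x$ and
  zero on $K_i\setminus F$. As $x\in\supp_i(w)\setminus K_i$, case (a)
  yields $\rho_i\leq2|F|$.
\end{proof}

\begin{lemma}\label{lem:lu-odd}
  If the path has finitely many free positions, then $\liminf_i\rho_i$
  is odd.
\end{lemma}

\begin{proof}
  Suppose that no position from $N$ on is free, and fix an instance. It
  has $\delta_i=0$ for all $i\geq N$.

  A clock $x$ cannot be forced at two positions $i'>i\geq N$. If it is
  not reset in $[i,i')$, then $W_i\models x>0$ gives
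  $Z_{i'}\models x>0$. If it is, then $w_{i'}(x)=0$, so
  $W_{i'}\not\models x>0$. In neither case is $x$ forced at $i'$. We
  can therefore choose $N'>N$ such that no clock is forced from $N'$
  on, $F\subseteq K_i$ for $i\geq N'$, and
  $K_N\cap\dots\cap K_{N'-1}\subseteq F$.

  Let $i\geq N'$ have an even rank $2k$. It is enough to find $j>i$
  with $\rho_j<2k$. We first claim that there is a position
  $h\in[N,i]$, frozen by no position up to $i$, such that the set
  $D=K_h\cap\dots\cap K_i$ has at most $k$ elements.

  If the rank comes from (b), take $h=i$. Suppose that it comes from
  (a), with $w\in W_i$ and $x\in\supp_i(w)\setminus K_i$. Then
  $x\notin F$, so $x\notin K_N\cap\dots\cap K_{i-1}$, and
  by~\eqref{eq:kept} the clock $x$ is reset at a position
  $s\in[N,i)$. Take an execution of $t_0\cdots t_i$ from $\zero$ in
  which $t_i$ is taken at the valuation $w$. Since $w(x)>0$, it has a
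  positive delay at some position $h\in(s,i]$. No position up to $i$
  freezes $h$. The clocks of $D$ are not reset in $[h,i)$, so they are
  positive in $w$. Thus $D\subseteq\supp_i(w)\cap K_i$, which proves
  the claim.

  As $h$ is not free, it is frozen by some $j>i$. So $t_j$ zero-checks
  a clock $y$ that is not reset in $[h,j)$. We have $y\in C_j$, and
  hence $y\in D$ by~\eqref{eq:kept}. Also by~\eqref{eq:kept}, each
  $z\in C_j\setminus D$ is reset in $[h,j)$. Lemma~\ref{lem:order}
  gives $W_j\models z\leq y$, and so $W_j\models z=0$. The clocks of
  $C_j$ that can be positive in $W_j$ therefore all lie in
  $D\setminus\{y\}$, and (c) gives $\rho_j\leq2(k-1)+1$.
\end{proof}

\subsection{Emptiness check on $LU$-graphs}

A \emph{Streett pair} consists of two sets of edges, the
\emph{requests} and the \emph{responses}. A path satisfies it if it
takes finitely many requests or infinitely many responses.
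Theorem~\ref{thm:lu} expresses non-Zenoness by $2n$ pairs. For each
clock, the edges that bound it are answered by the edges that reset it.
For each odd rank, the edges of this rank are answered by the edges of
smaller even rank. Acceptance is one more pair, in which all edges are
answered by the edges leaving accepting nodes.

\begin{theorem}\label{thm:lu-algo}
  Given an $LU$-graph $G$ of $\Aa$ for weak bounds, the B\"uchi
  non-emptiness problem for $\Aa$ can be decided in time
  $\Oo(|G|\cdot n)$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:zone}, the least number in case (a) of
  Definition~\ref{def:rank} is the minimum of
  \[
    2\,|\{y\in K\mid W\models y>0\text{ or }W\models x\leq y\}|
  \]
  over the clocks $x\in C_q\setminus K$ with $W\not\models x=0$. So a
  rank is computed by one pass over the DBMs of $Z$ and $W$.

  We then apply the usual refinement procedure for Streett conditions.
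  An SCC \emph{violates} a pair if it contains a request and no
  response. In each round, compute the SCCs and discard the edges
  between them. If an SCC with at least one edge violates no pair,
  answer yes: a path that takes exactly its edges infinitely often
  satisfies all pairs. Otherwise, in each SCC with an edge, choose a
  violated pair and delete its requests. A path satisfying all pairs
  takes the deleted edges only finitely often. Answer no when no edge
  is left.

  A pair chosen for an SCC is never violated inside it again, so there
  are at most $2n+2$ rounds. To find a violated pair, it is enough to
  know the clocks bounded and the clocks reset in the SCC, its least
  rank, and whether it has an accepting node. A round thus takes
  $\Oo(|G|)$ steps.
\end{proof}

In this setting the problem is as general as Streett emptiness. Given a
rooted graph with $n$ Streett pairs, view it as an automaton with all
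states accepting. Put the constraint $x_k\leq1$ on the requests of the
$k$-th pair, and reset $x_k$ on its responses. The bounds $L=-\infty$
and $U=1$ are weak, and all zones containing $\zero$ are equivalent for
them. So the reachable part of the given graph is itself an $LU$-graph.
By Lemma~\ref{lem:free}, a path has a non-Zeno instance iff it
satisfies all the pairs.

\section{Conclusions}

The zone graph of a timed automaton determines, edge by edge, which of
its paths have a non-Zeno instance. For order-preserving abstractions
the criterion is a parity condition with $2n+1$ priorities, and this
number is optimal. It lowers the cost of the emptiness check from
$\Oo(|\ZG|\cdot n^2)$ to $\Oo(|\ZG|\cdot\log n)$, with no extra clock
and no extra node. For $LU$-abstractions with weak bounds, the
criterion is a Streett condition and the factor is $n$.

We do not know whether the logarithmic factor can be removed. It arises
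only in Lemma~\ref{lem:witness}, which uses nothing about zones. Our
bounds concern the worst case, and we have not implemented the
algorithms. Unlike the algorithm of~\cite{HSW}, they store the explored
edges, and an experimental comparison should take this into account.
Guards that compare two clocks are not covered by our proofs.

\begin{thebibliography}{99}

\bibitem{AD} R.~Alur and D.~L. Dill.
A theory of timed automata.
\emph{Theoretical Computer Science}, 126(2):183--235, 1994.

\bibitem{BBFL} G.~Behrmann, P.~Bouyer, E.~Fleury, and K.~G. Larsen.
Static guard analysis in timed automata verification.
In \emph{TACAS}, LNCS 2619, 2003.

\bibitem{BBLP} G.~Behrmann, P.~Bouyer, K.~G. Larsen, and R.~Pel\'anek.
Lower and upper bounds in zone-based abstractions of timed automata.
\emph{Software Tools for Technology Transfer}, 8(3):204--215, 2006.

\bibitem{Bou} P.~Bouyer.
Forward analysis of updatable timed automata.
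\emph{Formal Methods in System Design}, 24(3):281--320, 2004.

\bibitem{Dill} D.~L. Dill.
Timing assumptions and verification of finite-state concurrent systems.
In \emph{Automatic Verification Methods for Finite State Systems},
LNCS 407, 1990.

\bibitem{GH} Y.~Gurevich and L.~Harrington.
Trees, automata, and games.
In \emph{STOC}, pages 60--65, 1982.

\bibitem{HS} F.~Herbreteau and B.~Srivathsan.
Coarse abstractions make Zeno behaviours difficult to detect.
\emph{Logical Methods in Computer Science}, 9(1:6), 2013.
arXiv:1106.1850.

\bibitem{HSTW} F.~Herbreteau, B.~Srivathsan, T.-T. Tran, and
I.~Walukiewicz.
Why liveness for timed automata is hard, and what we can do about it.
\emph{ACM Transactions on Computational Logic}, 21(3), 2020.

\bibitem{HSW} F.~Herbreteau, B.~Srivathsan, and I.~Walukiewicz.
Efficient emptiness check for timed B\"uchi automata.
\emph{Formal Methods in System Design}, 40(2):122--146, 2012.
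arXiv:1104.1540.

\bibitem{KKV} V.~King, O.~Kupferman, and M.~Y. Vardi.
On the complexity of parity word automata.
In \emph{FoSSaCS}, LNCS 2030, pages 276--286, 2001.

\bibitem{Li} G.~Li.
Checking timed B\"uchi automata emptiness using LU-abstractions.
In \emph{FORMATS}, LNCS 5813, 2009.

\bibitem{Pit} N.~Piterman.
From nondeterministic B\"uchi and Streett automata to deterministic
parity automata.
\emph{Logical Methods in Computer Science}, 3(3:5), 2007.

\bibitem{Tar} R.~E. Tarjan.
An improved algorithm for hierarchical clustering using strong
components.
\emph{Information Processing Letters}, 17(1):37--41, 1983.

\bibitem{Tri} S.~Tripakis.
Checking timed B\"uchi automata emptiness on simulation graphs.
\emph{ACM Transactions on Computational Logic}, 10(3), 2009.

\bibitem{TYB} S.~Tripakis, S.~Yovine, and A.~Bouajjani.
Checking timed B\"uchi automata emptiness efficiently.
\emph{Formal Methods in System Design}, 26(3):267--292, 2005.

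\bibitem{Wag} K.~Wagner.
On $\omega$-regular sets.
\emph{Information and Control}, 43(2):123--177, 1979.

\bibitem{Wang} T.~Wang, J.~Sun, X.~Wang, Y.~Liu, Y.~Si, J.~S. Dong,
X.~Yang, and X.~Li.
A systematic study on explicit-state non-Zenoness checking for timed
automata.
\emph{IEEE Transactions on Software Engineering}, 41(1):3--18, 2015.

\end{thebibliography}

\end{document}
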